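\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A maximum principle for self-similar measures]{A maximum principle for the Fourier transform of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 42A38, 42A63}
\keywords{Self-similar measures; Fourier decay; Rajchman measures; Sets of uniqueness}

\begin{abstract}
We give a short elementary proof of the estimate of Varj\'u and Yu for the Fourier transform of a self-similar measure on $\R$ whose contraction ratios are powers of a single number. A discrete maximum principle replaces the martingale, the stopping times and the renewal theorem of the original argument, and it gives an explicit constant. We also simplify the proof of their classification of self-similar sets of uniqueness.
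\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix $k\ge2$ and an iterated function system (IFS) on $\R$,
\[
f_i(x)=r_ix+a_i,\qquad 0<r_i<1,\qquad i=1,\ldots,k,
\]
together with weights $p_1,\ldots,p_k>0$ that sum to $1$. By \cite{H81}, these data determine a non-empty compact set $F=\bigcup f_i(F)$, the \emph{self-similar set}, and a probability measure $\mu=\sum p_if_i\mu$ on $F$, the \emph{self-similar measure}.

We put $e(x)=\exp(2\pi\mathbf{i}x)$ and $\wh\mu(\omega)=\int e(\omega x)\,d\mu(x)$, and we denote the distance from $x$ to $\Z$ by $\|x\|$. The equation defining $\mu$ becomes
\begin{equation}\label{eq:ss}
\wh\mu(\omega)=\sum_{i=1}^k p_i\,e(a_i\omega)\,\wh\mu(r_i\omega).
\end{equation}
A measure is \emph{Rajchman} if its Fourier transform vanishes at infinity. For $\mu$, this property is governed by the arithmetic of the ratios.

\begin{thm}[Li--Sahlsten \cite{LS}]\label{th:LS}
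If $F$ is not a singleton and some quotient $\log r_i/\log r_j$ is irrational, then $\mu$ is Rajchman.
\end{thm}

When all these quotients are rational, we can write
\begin{equation}\label{eq:lattice}
r_i=r^{l_i},\qquad r\in(0,1),\qquad l_i\in\Z_{>0},\qquad \gcd(l_1,\ldots,l_k)=1.
\end{equation}
A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates lie in the open unit disc. We say that the IFS is in \emph{Pisot form} if \eqref{eq:lattice} holds, $r^{-1}$ is a Pisot number and $a_1,\ldots,a_k\in\Q(r)$.

\begin{thm}[Br\'emont \cite{Br}]\label{th:B}
Assume \eqref{eq:lattice}. If $F$ is not a singleton and $\mu$ is not Rajchman, then some similarity conjugates the IFS to Pisot form.
\end{thm}

\subsection{Results in this paper}
Our main aim is to give a simpler proof of the following estimate, which is a quantitative strengthening of Theorem \ref{th:B}. Throughout, $p=\min p_i$, and $L=\max l_i$ whenever \eqref{eq:lattice} holds.

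\begin{thm}[Varj\'u--Yu {\cite[Theorem 1.5]{VY}}]\label{th:main}
Assume \eqref{eq:lattice} and $l_1=l_2$. Put $C=(L^2+1)p^{-L^2-1}$. Then for every $\omega\in\R$,
\[
|\wh\mu(\omega)|\le\exp\Big(-C^{-1}\sum_{n\ge L^2}\|(a_1-a_2)r^n\omega\|^2\Big).
\]
\end{thm}

In \cite{VY}, the sum runs over $n>C$, and $C$ is an unspecified constant depending only on the $l_i$ and the $p_i$. Our $C$ exceeds $L^2$, so the statement above contains theirs.

The proof in \cite{VY} builds a submartingale from a weighted random walk and applies the optional stopping theorem. It then estimates the weights between successive stopping times by the renewal theorem of Erd\H{o}s, Feller and Pollard. The proof given here uses only the triangle inequality and the fact that every large integer is a sum of $l_i$'s.

The closest earlier argument is due to Br\'emont \cite[Section 3, Step 2]{Br}. He observed that the maximum of $|\wh\mu|$ over a block of consecutive scales is monotone. He then spread a strict inequality from one scale to a whole block, in order to show that $|\wh\mu(\alpha r^{-n})|$ converges for a suitable $\alpha$. Our Lemma \ref{lm:max} is a quantitative form of this idea. The new point is that the loss at each scale is passed on to a whole block with a fixed linear factor, so that the losses at all scales add up. The grouping of two terms of \eqref{eq:ss} is taken from \cite{VY}, where the last step also has a counterpart of our telescoping sum.

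The hypothesis $l_1=l_2$ is removed in \cite[Lemma 4.1]{VY} and in \cite[Proposition 3.4]{FWZ} by constructing another IFS for $\mu$. Our lemma makes this construction unnecessary.

\begin{cor}\label{cr:general}
Assume \eqref{eq:lattice}. Put $b_{ij}=(1-r_j)a_i-(1-r_i)a_j$ and $C'=(4L^2+1)p^{-4L^2-2}$. Then for all $i,j$ and every $\omega\in\R$,
\[
|\wh\mu(\omega)|\le\exp\Big(-\frac1{C'}\sum_{n\ge 4L^2}\|b_{ij}r^n\omega\|^2\Big).
\]
\end{cor}

The logarithmic decay rates in \cite{VY} come from combining such bounds with number theoretic lower bounds for the sum. We do not revisit that part of their work.

We also treat the other principal result of \cite{VY}. A compact set $E\subset\R$ is a \emph{set of uniqueness} if the zero series is the only trigonometric series $\sum_{n\in\Z}c_ne(nx)$ that converges to $0$ at every point outside $E+\Z$.

\begin{thm}[Varj\'u--Yu {\cite[Theorem 1.4]{VY}}]\label{th:uniq}
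Suppose that $F$ is not a singleton. Then $F$ is a set of uniqueness precisely when it is Lebesgue null and some similarity conjugates the IFS to Pisot form.
\end{thm}

Singletons must be excluded, since they are sets of uniqueness whatever the ratios are. For sufficiency, Varj\'u and Yu choose a multiplier by Minkowski's theorem and make a covering estimate. We replace both steps by Fubini's theorem. Necessity rests on Theorems \ref{th:LS} and \ref{th:B}, and we prove these as well. The proofs of Theorem \ref{th:LS} in \cite{LS} and \cite{Br} invoke the renewal theorem, while ours is again a maximum principle.

\subsection{Organization of the paper}
Section \ref{sc:decay} contains the whole proof of Theorem \ref{th:main} and Corollary \ref{cr:general}, and it quotes no outside result. Theorems \ref{th:LS} and \ref{th:B} are proved in Section \ref{sc:raj}, and Theorem \ref{th:uniq} in Section \ref{sc:uniq}.

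\section{Fourier decay}\label{sc:decay}

In this section we assume \eqref{eq:lattice}. We first recall why \emph{every integer $t>L^2-L$ is a sum of $l_i$'s}, with repetitions allowed. As $\gcd(l_1,\ldots,l_k)=1$, some such sum, possibly empty, is congruent to $t$ modulo $l_1$. Take one with the fewest terms. Its partial sums, including the empty one, are distinct modulo $l_1$. So it has fewer than $l_1$ terms and is at most $L^2-L$. Adding copies of $l_1$ gives $t$.

The following lemma is our maximum principle.

\begin{lma}\label{lm:max}
Let $W\ge L$ be an integer and put $T=W^2$. Suppose that $x_n,\e_n\in[0,1]$ satisfy, for all $n\ge0$,
\begin{align}
x_n&\le\sum_{i=1}^kp_ix_{n+l_i},\label{eq:sub}\\
x_n&\le(1-\e_n)\max(x_{n+1},\ldots,x_{n+W}).\label{eq:loss}
\end{align}
Then
\[
x_0\le\exp\Big(-\frac{p^T}{T+1}\sum_{n\ge T}\e_n\Big).
\]
\end{lma}

\begin{proof}
Put $M_n=\max(x_n,\ldots,x_{n+W-1})$. By \eqref{eq:loss}, we have $M_n\le M_{n+1}$.

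Fix $n\ge T$ and consider the gaps $y_m=M_{n+1}-x_m$. They are non-negative for $0\le m\le n+W$, because each such $x_m$ occurs in one of the maxima $M_0,\ldots,M_{n+1}$. Hence \eqref{eq:sub} gives
\[
y_m\ge\sum_{j=1}^k p_jy_{m+l_j}\ge p\,y_{m+l_i}\qquad(0\le m\le n,\ 1\le i\le k).
\]
Every integer $t$ with $T-W<t\le T$ is a sum of $l_i$'s, and the sum has at most $T$ terms. Applying the last inequality once for each term, and then \eqref{eq:loss}, we get
\[
y_{n-t}\ge p^Ty_n\ge p^T\e_nM_{n+1}.
\]
These $n-t$ are exactly the indices that occur in $M_{n-T}$. Therefore
\begin{equation}\label{eq:key}
M_{n-T}\le(1-p^T\e_n)M_{n+1}.
\end{equation}

We may assume $x_0>0$. Then the numbers $h_n=-\log M_n$ are finite, non-negative and non-increasing, and \eqref{eq:key} gives $p^T\e_n\le h_{n-T}-h_{n+1}$. The sum over $n$ telescopes, so
\[
p^T\sum_{n\ge T}\e_n\le h_0+\ldots+h_T\le(T+1)h_0\le-(T+1)\log x_0.\qedhere
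\]
\end{proof}

To verify \eqref{eq:loss}, we use $|e(\alpha)+e(\beta)|=2\cos(\pi\|\alpha-\beta\|)\le2-\|\alpha-\beta\|^2$. By the triangle inequality, it implies
\begin{equation}\label{eq:two}
|q\,e(\alpha)+q'e(\beta)|\le q+q'-\min(q,q')\|\alpha-\beta\|^2\qquad(q,q'\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $x_n=|\wh\mu(r^n\omega)|$. Equation \eqref{eq:ss} at the frequency $r^n\omega$ gives \eqref{eq:sub}. As $l_1=l_2$, its first two terms have the common factor $\wh\mu(r^{n+l_1}\omega)$. Grouping them and using \eqref{eq:two}, we get
\begin{align*}
x_n&\le|p_1e(a_1r^n\omega)+p_2e(a_2r^n\omega)|\,x_{n+l_1}+\sum_{i\ge3}p_ix_{n+l_i}\\
&\le\big(1-p\|(a_1-a_2)r^n\omega\|^2\big)\max(x_{n+1},\ldots,x_{n+L}).
\end{align*}
Now apply Lemma \ref{lm:max} with $W=L$ and $\e_n=p\|(a_1-a_2)r^n\omega\|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:general}]
As $b_{ii}=0$, we may assume $i\ne j$. Take the same $x_n$, so that \eqref{eq:sub} holds. Applying \eqref{eq:ss} twice gives
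\[
\wh\mu(r^n\omega)=\sum_{u,v=1}^kp_up_v\,e\big(f_u(a_v)r^n\omega\big)\,\wh\mu(r^{n+l_u+l_v}\omega).
\]
The terms $(i,j)$ and $(j,i)$ have the same last factor, and $f_i(a_j)-f_j(a_i)=b_{ij}$. Grouping these two terms gives \eqref{eq:loss} with $W=2L$ and $\e_n=p^2\|b_{ij}r^n\omega\|^2$, and Lemma \ref{lm:max} applies.
\end{proof}

\section{The Rajchman property}\label{sc:raj}

In this section, $F$ is not a singleton. Since $|\wh\mu|$ is even, only positive frequencies need to be considered.

\subsection{Proof of Theorem \ref{th:LS}}
We use the following classical fact.

\begin{thm}[Wiener, see {\cite[Chapter VI]{Kat}}]\label{th:W}
If a probability measure $\nu$ on $\R$ has no atoms, then $R^{-1}\int_0^R|\wh\nu(\omega)|^2\,d\omega\to0$ as $R\to\infty$.
\end{thm}

It applies to $\mu$, by a standard argument (see \cite[Section 1]{Br}). If $\mu$ had atoms, those of maximal mass would form a finite set, and the identity $\mu(\{x\})=\sum p_i\mu(\{f_i^{-1}(x)\})$ shows that each $f_i^{-1}$ would map this set into itself. The only finite orbit of $f_i^{-1}$ is its fixed point. So the $f_i$ would share a fixed point, and $F$ would be a singleton.

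We will show that every average of $|\wh\mu|$ over a suitable range of scales is at least $\limsup|\wh\mu|$. The device of following a sequence along which the upper limit is attained is borrowed from the classical proof of the renewal theorem, see \cite[Chapter XI]{Fel}.

Put $s_i=-\log r_i$, $g(t)=|\wh\mu(\exp t)|$ and $\delta=\limsup_{t\to\infty}g(t)$. By \eqref{eq:ss},
\begin{equation}\label{eq:g}
g(t)\le\sum_{i=1}^kp_ig(t-s_i).
\end{equation}
Choose $t_n\to\infty$ with $g(t_n)\to\delta$. Each sequence $g(t_n-s_i)$ has upper limit at most $\delta$, so \eqref{eq:g} forces each of them to converge to $\delta$. By induction, $g(t_n-s)\to\delta$ for every $s$ in the additive semigroup $\Sigma$ generated by the $s_i$.

Fix $\eta>0$ and put $g_\eta(t)=\max_{|u|\le\eta}g(t+u)$. This function is continuous and also satisfies \eqref{eq:g}. Consequently
\[
I_\eta(t)=\sum_{i=1}^kp_i\int_{t-s_i}^tg_\eta(u)\,du
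\]
is non-increasing, since its derivative is $g_\eta(t)-\sum p_ig_\eta(t-s_i)$.

As some $s_i/s_j$ is irrational, the positive multiples of $s_i$ are dense modulo $s_j$. Hence there is $A$ such that every $s\ge A$ lies within $\eta$ of $\Sigma$, and for such $s$ we have $\liminf_ng_\eta(t_n-s)\ge\delta$. By monotonicity and Fatou's lemma, every $t\in\R$ satisfies
\[
I_\eta(t)\ge\liminf_{n\to\infty}I_\eta(t_n-A)\ge\delta\sum_{i=1}^k p_is_i.
\]
Letting $\eta\to0$ and substituting $\omega=\exp u$ and $R=\exp t$, we obtain
\[
\delta\sum_{i=1}^kp_is_i\le\sum_{i=1}^kp_i\int_{r_iR}^R|\wh\mu(\omega)|\,\frac{d\omega}{\omega}
\le\frac1{R\min r_i}\int_0^R|\wh\mu(\omega)|\,d\omega
\]
for all $R>0$. The right-hand side tends to $0$ as $R\to\infty$, by Theorem \ref{th:W} and the Cauchy--Schwarz inequality. Thus $\delta=0$.\qed

\subsection{Proof of Theorem \ref{th:B}}
Here we follow \cite[Section 4.1]{VY} and reduce the claim to Pisot's theorem.

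\begin{thm}[Pisot, see {\cite[Chapter I, Theorem A]{Sal}}]\label{th:P}
If real numbers $\lambda>1$ and $b\ne0$ satisfy $\sum_{m\ge0}\|b\lambda^m\|^2<\infty$, then $\lambda$ is a Pisot number and $b\in\Q(\lambda)$.
\end{thm}

Put $\lambda=r^{-1}$. After conjugating by a translation, we have $a_1=0$, so $b_{j1}=(1-r_1)a_j$. As $\mu$ is not Rajchman, there are $\delta>0$, numbers $\alpha_n\to\alpha$ in $[1,\lambda]$ and integers $N_n\to\infty$ with $|\wh\mu(\alpha_n\lambda^{N_n})|\ge\delta$. Corollary \ref{cr:general} gives
\[
\sum_{m=0}^{N_n-4L^2}\|b_{j1}\alpha_n\lambda^m\|^2\le C'\log(1/\delta).
\]
Letting $n\to\infty$, we find $\sum_{m\ge0}\|(1-r_1)a_j\alpha\lambda^m\|^2<\infty$ for every $j$. Some $a_j$ is non-zero, because $F$ is not a singleton. By Theorem \ref{th:P}, $\lambda$ is a Pisot number and $\alpha a_j\in\Q(\lambda)$ for all $j$. Conjugation by $x\mapsto\alpha x$ puts the IFS in Pisot form.\qed

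\section{Sets of uniqueness}\label{sc:uniq}

We write $\T=\R/\Z$. Both directions of Theorem \ref{th:uniq} start from the following criterion.

\begin{thm}[Piatetski-Shapiro, Kahane--Salem, see {\cite[Theorem II.4.1]{KL}}]\label{th:PS}
A compact set $E\subset\R$ fails to be a set of uniqueness if and only if its image in $\T$ supports a non-zero distribution whose Fourier coefficients tend to $0$.
\end{thm}

The next lemma is a case of the Meyer--Rajchman theorem \cite[Proposition 15.4.1]{BS}, which is also used in \cite{VY}. We include the classical proof, since it shows that the conclusion is invariant under similarities.

\begin{lma}\label{lm:MR}
Let $E\subset\R$ and $K\subsetneq\T^d$ be compact, and let $v\in\R^d$ have rationally independent coordinates. Suppose that there are $t_N\to\infty$ such that $t_Nxv\bmod\Z^d$ lies in $K$ for all $x\in E$ and all $N$. Then every image of $E$ under a similarity is a set of uniqueness.
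\end{lma}

\begin{proof}
Suppose that some image $E'$ is not. By Theorem \ref{th:PS}, there is a non-zero distribution $P=\sum c_ne(nx)$ with $c_n\to0$ that is supported in $E'+\Z$. By Baire's theorem, some integer translate of $E'$ contains a non-empty relatively open part of the support of $P$. So there is $\psi\in C_c^\infty(\R)$ such that $\psi P$ is non-zero and supported in this translate. Its Fourier transform $\sum c_n\wh\psi(\omega+n)$ is bounded and vanishes at infinity. Applying a similarity, we obtain a non-zero distribution $Q$ supported in $E$ whose transform has the same two properties.

Choose a smooth function $\phi(z)=\sum_{m\in\Z^d}\phi_me(m\cdot z)$ on $\T^d$ that vanishes near $K$ and has $\phi_0=1$. Then $\phi(t_Nxv)Q=0$, that is,
\[
\wh Q(\omega)+\sum_{m\ne0}\phi_m\wh Q(\omega+t_N\,m\cdot v)=0\qquad(\omega\in\R).
\]
The sum tends to $0$ as $N\to\infty$, by dominated convergence. So $\wh Q=0$, a contradiction.
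\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Suppose that $F$ is a set of uniqueness. By Theorem \ref{th:PS}, it carries no Rajchman probability measure. So $F$ is null by the Riemann--Lebesgue lemma, and Theorems \ref{th:LS} and \ref{th:B} provide the Pisot form.

For the converse, let $F$ be null, put $\lambda=r^{-1}$, and let $d$ be the degree of $\lambda$. It suffices to verify the hypothesis of Lemma \ref{lm:MR} after a conjugation. Clearing denominators, we may therefore assume that $a_1,\ldots,a_k\in\Z[\lambda]$.

We begin with the decomposition of $\lambda^NF$ used in \cite[Section 5]{VY}. Given $x\in F$ and $N\ge1$, write $x=f_{i_1}\circ\ldots\circ f_{i_m}(y)$ with $y\in F$, stopping as soon as $l_{i_1}+\ldots+l_{i_m}\ge N$. Expanding the composition gives
\[
\lambda^Nx=\beta+z,\qquad\beta=\sum_{n=1}^Nb_n\lambda^n,\qquad z\in Z:=\bigcup_{j=0}^{L-1}r^jF,
\]
where each $b_n$ belongs to $\{0,a_1,\ldots,a_k\}$. The set $Z$ is compact and null.

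Let $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_d$ be the embeddings of $\Q(\lambda)$ in $\C$. Since $\lambda$ is a Pisot number,
\[
|\sigma_j(\beta)|\le\frac{\max_i|\sigma_j(a_i)|}{1-|\sigma_j(\lambda)|}\qquad(j\ge2),
\]
so the numbers $\beta$ lie in a model set in the sense of Meyer \cite{Mey}. Put $v_j=(1,\sigma_j(\lambda),\ldots,\sigma_j(\lambda)^{d-1})$. These Vandermonde vectors are linearly independent, so the subspace $V=\R^d\cap\operatorname{span}_\C(v_2,\ldots,v_d)$ does not contain $v_1$. The coordinates of
\[
\beta v_1+\sum_{j\ge2}\sigma_j(\beta)v_j
\]
are traces of algebraic integers, so this vector is in $\Z^d$. In particular the sum over $j\ge2$ is real, and it lies in a closed ball $B\subset V$, centred at $0$, that depends on neither $x$ nor $N$. It follows that
\[
\lambda^Nxv_1\in Zv_1+B+\Z^d.
\]
The set $Zv_1+B$ is compact. It is null by Fubini's theorem, because $Z$ is null and $v_1\notin V$. Its image $K$ in $\T^d$ is thus a proper compact subset, and Lemma \ref{lm:MR} applies with $E=F$, $v=v_1$ and $t_N=\lambda^N$.
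\end{proof}

\end{document}
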